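\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Almost commuting observables]{Tensor product dilations for almost commuting observables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two families of $d\times d$ observables whose mutual commutators have norm at most $\eps$ can be moved to different tensor factors by a quantum channel, with an error of order $(\eps\sqrt d\log d)^{1/2}$. The estimate does not depend on the sizes of the families, and for $\eps\leqslant d^{-1/2}$ it is optimal up to the factor $(\log d)^{1/2}$. In particular, we prove the dimension dependent form of Ozawa's Strong Kirchberg Conjecture proposed by Coudron and Vidick. We also obtain a quantitative Tsirelson theorem which requires no assumption on the algebras generated by the measurements.
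\end{abstract}
\maketitle

\section{Introduction}

There are two standard ways to express the independence of two quantum systems. In the \textbf{tensor product model} their observables act on different factors of a tensor product, and in the \textbf{commuting operator model} they act on one Hilbert space and commute. Tsirelson showed that in finite dimensions the two models produce the same correlations (cf. \cite{SW08}). The corresponding question in infinite dimensions is closely tied to Connes' embedding problem and Kirchberg's conjecture (cf. \cite{JNP11, Fri12}), and it was answered in the negative by Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY20}.

Tsirelson's argument uses the structure of the commutant of a matrix algebra, so it says nothing about observables which only \textbf{almost commute}. Such observables can behave quite differently from commuting ones. Two almost commuting self-adjoint matrices are close to a commuting pair, by Lin's theorem \cite{Lin97}, but Voiculescu \cite{Voi83} showed that this fails for two unitary matrices. Ozawa \cite{Oza13} observed that Voiculescu's obstruction disappears if one is allowed to enlarge the Hilbert space. He also proved that every commuting operator correlation is a limit of correlations of almost commuting measurements in finite dimensions. In this connection he formulated the \textbf{Strong Kirchberg Conjecture}. It concerns two families of $m$ projective measurements with $l$ outcomes on $\C^d$, whose mutual commutators have norm at most $\eps$. The assertion is that they lie within $\kappa$ of compressions of two commuting families of projective measurements on a larger finite dimensional space, where $\kappa\to0$ as $\eps\to0$, uniformly in $d$. By \cite{Oza13}, this is equivalent to the conjunction of Kirchberg's conjecture and the local lifting property for $C^\ast(\mathbb F_2\times\mathbb F_2)$. As Ozawa expected, both have turned out to be false (cf. \cite{JNVWY20, Ioa26}).

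The error $\kappa$ must therefore depend on the dimension, and the problem is to say how. Coudron and Vidick, in their work on interactive proofs with approximately commuting provers, conjectured that one can take
\begin{equation}\label{form:CV}
\kappa=\eps^{c}\operatorname{poly}(d)^{(ml)^2}
\end{equation}
for some constant $0<c\leqslant1$ (cf. \cite[Section 5.1.3]{CV15}). The closest earlier result that we know of is due to Xu, Renou and Klep \cite{XRK25}. They show that each observable of the second family is within $Cd^2\eps$ of the commutant of the first. No dilation is needed there, but $C$ depends on the coefficients, degrees and lengths of polynomials which express certain distinguished matrices in terms of the first family. It cannot be bounded in terms of $d$, $m$ and $l$, as one sees from two projections in $\M_2$ at a small angle. A second theorem in \cite{XRK25} assumes instead almost commutation with most unitaries of a suitable random ensemble in the generated algebra.

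In this paper we prove the conjecture of Coudron and Vidick, with a bound that does not involve $m$ or $l$, and we determine the best bound of this kind up to a logarithmic factor. The commuting operators that we produce are copies of the original ones, placed on different tensor factors. In physical terms, the input is broadcast to two parties, who then perform their original measurements (see \cite{Hei16} for exact notions of this type). To state the result, let $\kappa(d,\eps)$ be the infimum of all $\kappa$ with the following property. Whenever $\mc A$ and $\mc B$ are sets of self-adjoint contractions in $\M_d$ with $\|[a,b]\|\leqslant\eps$ for all $a\in\mc A$ and $b\in\mc B$, there is a unital completely positive map $\Phi\colon\M_d\otimes\M_d\to\M_d$ such that
\[
\|\Phi(a\otimes b)-ab\|\leqslant\kappa\qquad(a\in\mc A\cup\{1\},\ b\in\mc B\cup\{1\}).
\]

\begin{thm}\label{Th:Main}
For every $d\geqslant2$ and every $\eps>0$ we have
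\[
\frac1{23}\min\Big\{1,\big(\eps\sqrt d\big)^{1/2}\Big\}\leqslant\kappa(d,\eps)\leqslant13\,\big(\eps\sqrt d\log d\big)^{1/2}.
\]
\end{thm}

The proof of the upper bound gives \eqref{form:CV} with $c=\frac12$ (Corollary \ref{Cor:CV}), together with a quantitative Tsirelson theorem (Corollary \ref{Cor:Tsirelson}) and a version for several parties (Corollary \ref{Cor:Multi}). Thus commutators of size $o(d^{-1/2}/\log d)$ are harmless. The exponent $-\frac12$ cannot be improved, even for measurements with two outcomes and even if arbitrary infinite dimensional commuting dilations are allowed (Proposition \ref{Prop:Example}). We do not know whether the logarithm is needed. Our examples use a number of measurements which grows with $d$, and we do not determine the optimal rate for fixed $m$ and $l$.

Ozawa's dilation of a single pair of almost commuting unitaries is obtained by averaging over a F{\o}lner set in $\mathbb Z^2$ (cf. \cite[Section 4]{Oza13}). For larger families the relevant groups are free and have no F{\o}lner sets. We use instead a random walk on the unitary group, with steps built from $\mc B$, and regard its distribution as a density matrix on the Hilbert space $L^2(\M_d)$. The square root of this matrix defines a dilation. Its entropy is at most $2\log d$, so at some time it is almost invariant under the steps of the walk, and then the dilation carries $\mc B$ to the second tensor factor. This use of entropy increments is familiar from random walks on groups (cf. \cite{KV83, BDKY15}), and Das and Peterson \cite{DP22} developed an entropy theory of this kind for tracial von Neumann algebras. We also have to show that the dilation leaves $\mc A$ on the first factor. After $k$ steps the triangle inequality bounds the relevant commutators by $k\eps$, which is too weak for Theorem \ref{Th:Main}. We improve this to $O(\eps\sqrt{k\log d})$ by the forward and backward martingale decomposition of Lyons and Zheng \cite{LZ88}, in the way it was applied to Markov type by Naor, Peres, Schramm and Sheffield \cite{NPSS06}. A minimax argument then removes the dependence on the number of observables.

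The paper is organised as follows. Section \ref{prelim} collects the facts about completely positive maps, entropy and martingales that we need. In Section \ref{walk} we construct the dilation associated with a random walk and estimate its errors on average. In Section \ref{transfer} we make these estimates uniform. Section \ref{proofs} contains the example behind the lower bound, the proof of Theorem \ref{Th:Main} and the corollaries.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We fix $d\geqslant2$ and write $\M_d$ for the algebra of complex $d\times d$ matrices, $\mathrm U(d)$ for its unitary group and $\tau$ for its normalised trace. On any finite dimensional Hilbert space, $\Tr$ is the unnormalised trace, $\|\cdot\|$ is the operator norm and $\|Y\|_{\HS}=\Tr(Y^\ast Y)^{1/2}$. Inner products are linear in the second variable, and logarithms are natural.

We denote by $\LL$ the space $\M_d$ with the inner product $\langle x,y\rangle=\tau(x^\ast y)$. It has dimension $d^2$, and unitary matrices are unit vectors in it. For $y\in\M_d$ we define operators on $\LL$ by
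\[
\ell(y)x=yx,\qquad r(y)x=xy.
\]
The map $\ell$ is a unital $\ast$-representation, and $r(u)$ is unitary whenever $u$ is.

\subsection{Completely positive maps}
We write ucp for unital completely positive. The ucp maps $\Phi\colon\M_d\otimes\M_d\to\M_d$ form a compact convex set. By Stinespring's theorem, each of them has the form $\Phi(z)=W^\ast(z\otimes1)W$, where $W\colon\C^d\to\C^d\otimes\C^d\otimes\K$ is an isometry and $\K$ is finite dimensional.

\begin{defn}
Let $\Phi$ be such a map, let $z\in\M_d\otimes\M_d$ and let $x\in\M_d$. The \textbf{defect} of $\Phi$ at $(z,x)$ is
\[
\Delta_\Phi(z,x):=\|\Phi(z^\ast z)-\Phi(z)^\ast x-x^\ast\Phi(z)+x^\ast x\|.
\]
\end{defn}

The defect is a continuous convex function of $\Phi$. If $\Phi=W^\ast\pi(\cdot)W$ for some unital $\ast$-representation $\pi$ and some isometry $W$, then expanding the square gives
\begin{equation}\label{form:defect}
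\Delta_\Phi(z,x)=\|\pi(z)W-Wx\|^2 .
\end{equation}
In particular, the right-hand side does not depend on the choice of $\pi$ and $W$.

\subsection{Von Neumann entropy}
The \textbf{entropy} of a density matrix $\rho$ on an $N$-dimensional space is $S(\rho)=-\Tr(\rho\log\rho)$. It is invariant under unitary conjugation and lies in $[0,\log N]$. We will use the following standard strengthening of its concavity.

\begin{lem}\label{Lem:entropy}
Let $\rho=\sum_kp_k\sigma_k$ be a finite convex combination of density matrices. Then
\[
S(\rho)-\sum_kp_kS(\sigma_k)\geqslant\sum_kp_k\big\|\sigma_k^{1/2}-\rho^{1/2}\big\|_{\HS}^2 .
\]
\end{lem}

\begin{proof}
We may assume that all $p_k$ are positive and, after restricting to its range, that $\rho$ is invertible. The left-hand side equals $\sum_kp_k\Tr\big(\sigma_k(\log\sigma_k-\log\rho)\big)$. Fix $\sigma=\sigma_k$. Choose orthonormal eigenbases $(\phi_i)$ of $\sigma$ and $(\psi_j)$ of $\rho$, with eigenvalues $s_i$ and $t_j$. Since $s\log(s/t)\geqslant2s-2\sqrt{st}$ for $s\geqslant0$ and $t>0$, we get
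\[
\Tr\big(\sigma(\log\sigma-\log\rho)\big)=\sum_{i,j}|\langle\phi_i,\psi_j\rangle|^2s_i\log\frac{s_i}{t_j}\geqslant2-2\Tr(\sigma^{1/2}\rho^{1/2})=\big\|\sigma^{1/2}-\rho^{1/2}\big\|_{\HS}^2 .\qedhere
\]
\end{proof}

\subsection{Matrix-valued martingales}
The next lemma is a form of the matrix Azuma inequality (cf. \cite{AW02, Tro12}). We recall the proof in order to fix the constant.

\begin{lem}\label{Lem:Azuma}
Let $D_1,\dots,D_k$ be self-adjoint martingale differences with values in $\M_d$, and suppose that $\|D_j\|\leqslant c$ for all $j$. Then $M=D_1+\dots+D_k$ satisfies
\[
\E\|M\|^2\leqslant7kc^2\log d .
\]
\end{lem}

\begin{proof}
We may assume that $c>0$. For $\theta\in\R$, convexity of the exponential function gives $e^{\theta D_j}\leqslant\cosh(\theta c)+c^{-1}\sinh(\theta c)D_j$. Hence the conditional expectation of $e^{\theta D_j}$ given the past is at most $e^{\theta^2c^2/2}$. Applying the Golden--Thompson inequality $\Tr e^{x+y}\leqslant\Tr(e^xe^y)$ to one difference at a time, starting from the last, we obtain $\E\Tr e^{\theta M}\leqslant de^{k\theta^2c^2/2}$. Markov's inequality with $\theta=\pm s/(kc^2)$ gives
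\[
\mathbb P(\|M\|\geqslant s)\leqslant\min\big\{1,\,2de^{-s^2/(2kc^2)}\big\}\qquad(s>0).
\]
Integrating, we find that $\E\|M\|^2\leqslant2kc^2(1+\log2d)$. Finally, $2(1+\log 2d)\leqslant7\log d$ for $d\geqslant2$.
\end{proof}

\section{A dilation associated with a random walk}\label{walk}

In this section we attach a ucp map to every finitely supported probability measure on $\mathrm U(d)$. We then show that its defects are small when the measure is the distribution of a random walk at a suitable time.

Fix an orthonormal basis $(f_j)$ of $\LL$. The adjoints $(f_j^\ast)$ form another orthonormal basis. For a linear operator $Y$ on $\LL$ define
\[
W_Y\colon\C^d\to\C^d\otimes\LL,\qquad W_Y\xi=\sum_jY(f_j)\xi\otimes f_j^\ast .
\]
Here $Y(f_j)$ is a $d\times d$ matrix, which acts on $\xi$. The map $Y\mapsto W_Y$ is linear.

\begin{lem}\label{Lem:W}
Let $Y$ be a linear operator on $\LL$ and let $x\in\M_d$.
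\begin{enumerate}[{\normalfont (i)}]
\item We have $(x\otimes1)W_Y=W_{\ell(x)Y}$, $\ W_Yx=W_{r(x)Y}$ and $(1\otimes\ell(x))W_Y=W_{Yr(x)}$.
\item We have $\|W_Y\|^2\leqslant d\,\|Y\|_{\HS}^2$.
\item If $YY^\ast=\sum_kp_k|x_k\rangle\langle x_k|$ with $p_k\geqslant0$ and $x_k\in\LL$, then $W_Y^\ast W_Y=\sum_kp_kx_k^\ast x_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The first two identities follow directly from the definition. For the third, we expand $f_jx=\sum_i\tau(f_i^\ast f_jx)f_i$ and note that $\tau(f_i^\ast f_jx)=\langle f_j^\ast,xf_i^\ast\rangle$. Therefore
\[
W_{Yr(x)}\xi=\sum_iY(f_i)\xi\otimes\sum_j\langle f_j^\ast,xf_i^\ast\rangle f_j^\ast=\sum_iY(f_i)\xi\otimes xf_i^\ast .
\]

(ii). The positive matrix $W_Y^\ast W_Y=\sum_jY(f_j)^\ast Y(f_j)$ has normalised trace $\|Y\|_{\HS}^2$, and its norm is at most $d$ times its normalised trace.

(iii). There is a linear map $\Gamma$ from the operators on $\LL$ to $\M_d$ such that $\Gamma(|y\rangle\langle z|)=z^\ast y$ for all $y,z\in\LL$. Since $YY^\ast=\sum_j|Y(f_j)\rangle\langle Y(f_j)|$, we have $W_Y^\ast W_Y=\Gamma(YY^\ast)$, and the claim follows.
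\end{proof}

\begin{defn}
For a finitely supported probability measure $\nu$ on $\mathrm U(d)$ we put
\[
\rho_\nu:=\sum_g\nu(g)|g\rangle\langle g|,\qquad V_\nu:=W_{\rho_\nu^{1/2}},\qquad\Phi_\nu(x\otimes y):=V_\nu^\ast(x\otimes\ell(y))V_\nu .
\]
\end{defn}

The operator $\rho_\nu$ is a density matrix on $\LL$. By Lemma \ref{Lem:W}(iii) we have $V_\nu^\ast V_\nu=\sum_g\nu(g)g^\ast g=1$. Hence $V_\nu$ is an isometry and $\Phi_\nu\colon\M_d\otimes\M_d\to\M_d$ is ucp. We can now state the main result of this section.

\begin{thm}\label{Th:Walk}
Let $p$ be a finitely supported probability measure on $\mathrm U(d)$, and let $\check p$ be its image under $u\mapsto u^\ast$. Put $\mu=\frac12\delta_1+\frac14(p+\check p)$. For every $t>0$ there is an integer $0\leqslant k\leqslant t$ such that $\Phi=\Phi_{\mu^{\ast k}}$ has the following properties.
\begin{enumerate}
\item For every self-adjoint $x\in\M_d$,
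\[
\Delta_\Phi(x\otimes1,x)\leqslant49\,t\log d\,\max_{u\in\operatorname{supp}p}\|[x,u]\|^2 .
\]
\item We have
\[
\sum_up(u)\Delta_\Phi(1\otimes u,u)\leqslant\frac{8d\log d}{t}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $u_1,u_2,\dots$ be independent random unitaries with law $\mu$, and put $g_k=u_1\cdots u_k$ and $g_0=1$. The law of $g_k$ is $\mu^{\ast k}$. We write $\rho_k$, $V_k$ and $\Phi_k$ for the objects associated with this measure.

(1). We show that this estimate holds for every $0\leqslant k\leqslant t$. By Lemma \ref{Lem:W}(i) we have $(x\otimes1)V_k-V_kx=W_Y$, where $Y=(\ell(x)-r(x))\rho_k^{1/2}$. Since $YY^\ast=\E\,|[x,g_k]\rangle\langle[x,g_k]|$, formula \eqref{form:defect} and Lemma \ref{Lem:W}(iii) give
\begin{equation}\label{form:first}
\Delta_{\Phi_k}(x\otimes1,x)=\big\|\E\big([x,g_k]^\ast[x,g_k]\big)\big\|\leqslant\E\|[x,g_k]\|^2 .
\end{equation}
This vanishes for $k=0$, so assume that $k\geqslant1$. Put $\eta=\max_{u\in\operatorname{supp}p}\|[x,u]\|$. Since $\|[x,u^\ast]\|=\|[x,u]\|$, we have $\|uxu^\ast-x\|\leqslant\eta$ for all $u\in\operatorname{supp}\mu$. Define two functions on $\mathrm U(d)$, with self-adjoint values, by
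\[
F(g)=gxg^\ast,\qquad G(g)=\sum_u\mu(u)\big(F(gu)-F(g)\big).
\]
Then $\|F(gu)-F(g)\|\leqslant\eta$ for $u\in\operatorname{supp}\mu$, and so $\|G(g)\|\leqslant\eta$.

Let $Z_0$ be a Haar distributed unitary which is independent of $(u_j)$, and put $Z_j=Z_0g_j$. Then $Z_k$ is also Haar distributed and independent of $(u_j)$, and $Z_{k-j}=Z_ku_k^\ast\cdots u_{k-j+1}^\ast$. As $\mu$ is symmetric, the sequences $(Z_0,\dots,Z_k)$ and $(Z_k,\dots,Z_0)$ have the same law. Consequently the random matrices
\begin{align*}
M&=\sum_{j=1}^k\big(F(Z_j)-F(Z_{j-1})-G(Z_{j-1})\big),\\
M'&=\sum_{j=1}^k\big(F(Z_{j-1})-F(Z_j)-G(Z_j)\big)
\end{align*}
have the same law. The summands of $M$ are self-adjoint martingale differences of norm at most $2\eta$. By Lemma \ref{Lem:Azuma},
\[
\E\|M'\|^2=\E\|M\|^2\leqslant28k\eta^2\log d .
\]
On the other hand, the difference of the two sums telescopes:
\[
M-M'=2\big(F(Z_k)-F(Z_0)\big)+G(Z_k)-G(Z_0).
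\]
Since $\|F(Z_k)-F(Z_0)\|=\|[x,g_k]\|$, we obtain $\|[x,g_k]\|\leqslant\frac12(\|M\|+\|M'\|)+\eta$. Therefore
\[
\big(\E\|[x,g_k]\|^2\big)^{1/2}\leqslant\eta\big(\sqrt{28k\log d}+1\big)\leqslant7\eta\sqrt{k\log d},
\]
where we used $k\log d\geqslant\log2$. Together with \eqref{form:first}, this proves (1).

(2). Let $n=\lceil t\rceil$. We have $S(\rho_0)=0$ and $S(\rho_n)\leqslant\log\dim\LL=2\log d$. Hence there is an integer $k$ with $0\leqslant k\leqslant n-1\leqslant t$ such that
\[
S(\rho_{k+1})-S(\rho_k)\leqslant\frac{2\log d}{t}.
\]
For a unitary $u$ write $X_u=r(u)\rho_k^{1/2}r(u)^\ast$, and put $X'=\rho_{k+1}^{1/2}$ and $\tilde p=\frac12(p+\check p)$. From $g_{k+1}=r(u_{k+1})g_k$ we get
\[
\rho_{k+1}=\sum_u\mu(u)\,r(u)\rho_kr(u)^\ast .
\]
Each density matrix in this convex combination has entropy $S(\rho_k)$. By Lemma \ref{Lem:entropy},
\[
\frac{2\log d}t\geqslant\frac12\|X_1-X'\|_{\HS}^2+\frac12\sum_u\tilde p(u)\|X_u-X'\|_{\HS}^2\geqslant\frac14\sum_u\tilde p(u)\|X_u-X_1\|_{\HS}^2 .
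\]
Now $\|X_u-X_1\|_{\HS}=\|X_{u^\ast}-X_1\|_{\HS}=\|[\rho_k^{1/2},r(u)]\|_{\HS}$, so that
\begin{equation}\label{form:second}
\sum_up(u)\big\|[\rho_k^{1/2},r(u)]\big\|_{\HS}^2\leqslant\frac{8\log d}t .
\end{equation}
By Lemma \ref{Lem:W}(i) we have $(1\otimes\ell(u))V_k-V_ku=W_Y$ with $Y=[\rho_k^{1/2},r(u)]$. Thus (2) follows from \eqref{form:defect}, \eqref{form:second} and Lemma \ref{Lem:W}(ii).
\end{proof}

\section{Moving observables to the second factor}\label{transfer}

Theorem \ref{Th:Walk} controls the second tensor factor only on average. Since the constants do not depend on the measure $p$, the estimate can be made uniform. For a non-empty set $\mc B$ of self-adjoint contractions in $\M_d$ we write
\[
L_{\mc B}(x):=\sup_{b\in\mc B}\|[x,b]\|\qquad(x\in\M_d).
\]

\begin{thm}\label{Th:Transfer}
Let $\mc B$ be a non-empty set of self-adjoint contractions in $\M_d$, and let $\delta>0$. There are a finite dimensional Hilbert space $\K$ and an isometry $W\colon\C^d\to\C^d\otimes\C^d\otimes\K$ such that
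\begin{align}
\|(1\otimes b\otimes1)W-Wb\|&\leqslant\delta &&(b\in\mc B),\label{form:move}\\
\|(x\otimes1\otimes1)W-Wx\|&\leqslant\frac{40\sqrt d\log d}{\delta}\,L_{\mc B}(x) &&(x=x^\ast\in\M_d).\label{form:stay}
\end{align}
\end{thm}

The isometry depends only on $\mc B$ and $\delta$, so it works simultaneously for all observables which almost commute with $\mc B$. For the proof we first replace the elements of $\mc B$ by unitaries.

\begin{lem}\label{Lem:unitary}
For every self-adjoint contraction $b\in\M_d$ there is a unitary $u_b$ such that $b=u_b+u_b^\ast$ and $\|[x,u_b]\|\leqslant\|[x,b]\|$ for all $x\in\M_d$.
\end{lem}

\begin{proof}
Put $h=b/2$ and $u_b=h+i(1-h^2)^{1/2}$. The function $\varphi(s)=1-\sqrt{1-s^2}$ has non-negative Taylor coefficients, and $\|[x,h^j]\|\leqslant j2^{-(j-1)}\|[x,h]\|$ for $j\geqslant1$. Hence $\|[x,\varphi(h)]\|\leqslant\varphi'(\frac12)\|[x,h]\|\leqslant\|[x,h]\|$. It follows that $\|[x,u_b]\|\leqslant2\|[x,h]\|=\|[x,b]\|$.
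\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Transfer}]
Put $t=32\delta^{-2}d\log d$. Let $\mc C$ be the set of ucp maps $\Phi\colon\M_d\otimes\M_d\to\M_d$ such that
\[
\Delta_\Phi(x\otimes1,x)\leqslant49\,t\log d\;L_{\mc B}(x)^2\qquad(x=x^\ast\in\M_d).
\]
This set is compact and convex, because defects are continuous and convex in $\Phi$.

Let $\mc F\subseteq\mc B$ be finite and non-empty, and let $(p_b)_{b\in\mc F}$ be a probability vector. We apply Theorem \ref{Th:Walk} to the measure $\sum_bp_b\delta_{u_b}$. By Lemma \ref{Lem:unitary}, the resulting map $\Phi$ belongs to $\mc C$, and it satisfies
\[
\sum_{b\in\mc F}p_b\,\Delta_\Phi(1\otimes u_b,u_b)\leqslant\frac{8d\log d}t=\frac{\delta^2}4 .
\]
The left-hand side is continuous, convex in $\Phi$ and linear in $(p_b)$. The minimax theorem (cf. \cite{Sio58}) therefore gives
\[
\min_{\Phi\in\mc C}\,\max_{b\in\mc F}\Delta_\Phi(1\otimes u_b,u_b)=\max_{(p_b)}\,\min_{\Phi\in\mc C}\sum_{b\in\mc F}p_b\,\Delta_\Phi(1\otimes u_b,u_b)\leqslant\frac{\delta^2}4 .
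\]
Thus the closed sets $\{\Phi\in\mc C:\Delta_\Phi(1\otimes u_b,u_b)\leqslant\delta^2/4\}$, for $b\in\mc B$, have the finite intersection property. By compactness they have a common element $\Phi$.

Let $W\colon\C^d\to\C^d\otimes\C^d\otimes\K$ be a Stinespring isometry for $\Phi$. By \eqref{form:defect}, the operator $T=(1\otimes u_b\otimes1)W-Wu_b$ has norm at most $\delta/2$. The same is true of
\[
(1\otimes u_b^\ast\otimes1)W-Wu_b^\ast=-(1\otimes u_b^\ast\otimes1)\,T\,u_b^\ast .
\]
Adding the two operators we obtain \eqref{form:move}. Inequality \eqref{form:stay} follows from \eqref{form:defect} and the fact that $\Phi\in\mc C$, since $7\sqrt{t\log d}=7\sqrt{32}\,\delta^{-1}\sqrt d\log d$ and $7\sqrt{32}<40$.
\end{proof}

\section{Proof of Theorem \ref{Th:Main}}\label{proofs}

We first describe the example which gives the lower bound. Put $n=d-1$ and let $e_0,e_1,\dots,e_n$ be the standard basis of $\C^d$. For $1\leqslant i\leqslant n$ let $a_i$ be the self-adjoint unitary which exchanges $e_0$ and $e_i$ and fixes the other basis vectors. For $s\in\{-1,1\}^n$ let $q_s$ be the projection onto the span of the unit vector
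\[
v_s=\frac1{\sqrt n}\sum_{i=1}^ns_ie_i .
\]
The distance between two rank one projections is at most the distance between the corresponding unit vectors. Hence
\begin{equation}\label{form:example}
\|[a_i,q_s]\|=\|a_iq_sa_i-q_s\|\leqslant\|a_iv_s-v_s\|=\sqrt{2/n}\leqslant\frac2{\sqrt d}.
\end{equation}
We show that these two families have no approximate commuting dilation. The argument is a fourth moment estimate, similar to the one used by Haagerup and Musat \cite{HM07} for the non-commutative Khintchine inequality.

\begin{prop}\label{Prop:Example}
Let $\K$ be any Hilbert space and let $V\colon\C^d\to\K$ be an isometry. Let $A_i$ be self-adjoint contractions and $B_s$ positive contractions on $\K$, with $[A_i,B_s]=0$ for all $i$ and $s$. If
\[
\|V^\ast A_iV-a_i\|\leqslant\kappa\quad\text{and}\quad\|V^\ast B_sV-q_s\|\leqslant\kappa
\]
for all $i$ and $s$, then $\kappa>\frac1{16}$.
\end{prop}

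\begin{proof}
Put $\xi=Ve_0$ and $T_s=n^{-1/2}\sum_is_iA_i$, and let $\E$ denote the average over $s\in\{-1,1\}^n$. We have $\|\E T_s^2\|\leqslant1$. We also have $\|\E T_s^4\|\leqslant3$, because at most $3n^2$ of the numbers $\E(s_is_js_ks_l)$ are non-zero. Since $a_ie_0=e_i$,
\begin{equation}\label{form:lower}
\operatorname{Re}\E\langle T_s\xi,Vv_s\rangle=\frac1n\sum_{i=1}^n\operatorname{Re}\langle V^\ast A_iVe_0,e_i\rangle\geqslant1-\kappa .
\end{equation}
From $q_sv_s=v_s$, $q_se_0=0$ and $0\leqslant B_s\leqslant1$ we obtain
\[
\|(1-B_s)Vv_s\|^2\leqslant\langle Vv_s,(1-B_s)Vv_s\rangle\leqslant\kappa,\qquad\|B_s^2\xi\|^2\leqslant\langle\xi,B_s\xi\rangle\leqslant\kappa .
\]
As $B_s$ commutes with $T_s$, the second inequality gives
\[
\|B_sT_s\xi\|^2=\langle T_s^2\xi,B_s^2\xi\rangle\leqslant\kappa^{1/2}\|T_s^2\xi\| .
\]
Consequently
\[
|\langle T_s\xi,Vv_s\rangle|\leqslant|\langle T_s\xi,(1-B_s)Vv_s\rangle|+|\langle B_sT_s\xi,Vv_s\rangle|\leqslant\kappa^{1/2}\|T_s\xi\|+\kappa^{1/4}\|T_s^2\xi\|^{1/2}.
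\]
We average over $s$ and use $\E\|T_s\xi\|^2\leqslant1$ and $\E\|T_s^2\xi\|^2\leqslant3$. In view of \eqref{form:lower}, this yields
\[
1\leqslant\kappa+\kappa^{1/2}+(3\kappa)^{1/4}.
\]
For $\kappa\leqslant\frac1{16}$ the right-hand side is smaller than $\frac1{16}+\frac14+\frac23<1$.
\end{proof}

\begin{rem}
The proof uses only that the signs $s_1,\dots,s_n$ are unbiased and $4$-wise independent. It is therefore enough to keep $O(d^2)$ of the projections $q_s$ (cf. \cite{ABI86}).
\end{rem}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Let $\mc A$ and $\mc B$ be sets of self-adjoint contractions whose mutual commutators have norm at most $\eps$. We may assume that both contain $1$. Apply Theorem \ref{Th:Transfer} to $\mc B$ with $\delta=(40\eps\sqrt d\log d)^{1/2}$. Since $L_{\mc B}(a)\leqslant\eps$ for $a\in\mc A$, we obtain an isometry $W$ with
\begin{equation}\label{form:both}
\|(a\otimes1\otimes1)W-Wa\|\leqslant\delta,\qquad\|(1\otimes b\otimes1)W-Wb\|\leqslant\delta\qquad(a\in\mc A,\ b\in\mc B).
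\end{equation}
The operator
\[
(a\otimes b\otimes1)W-Wab=(a\otimes1\otimes1)\big((1\otimes b\otimes1)W-Wb\big)+\big((a\otimes1\otimes1)W-Wa\big)b
\]
then has norm at most $2\delta$. Hence the ucp map $\Phi(z)=W^\ast(z\otimes1)W$ satisfies $\|\Phi(a\otimes b)-ab\|\leqslant2\delta$. Since $2\sqrt{40}<13$, this proves the upper bound.

For the lower bound put $\theta=\min\{1,(\eps\sqrt d/2)^{1/2}\}$, and take $\mc A=\{\theta a_i\}$ and $\mc B=\{\theta q_s\}$. By \eqref{form:example}, their mutual commutators have norm at most $2\theta^2/\sqrt d\leqslant\eps$. Suppose that $\Phi$ is a ucp map with $\|\Phi(a\otimes b)-ab\|\leqslant\kappa$ for $a\in\mc A\cup\{1\}$ and $b\in\mc B\cup\{1\}$, and let $V$ be a Stinespring isometry for $\Phi$. Proposition \ref{Prop:Example} applies to $A_i=a_i\otimes1\otimes1$ and $B_s=1\otimes q_s\otimes1$, with $\kappa/\theta$ in place of $\kappa$. Thus $\kappa>\theta/16$, and the lower bound follows because $16\sqrt2<23$.
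\end{proof}

We end with three consequences. The first is the conjecture of Coudron and Vidick. Recall that a \textbf{measurement} is a finite family of positive operators with sum $1$, and that it is \textbf{projective} if these operators are projections.

\begin{cor}\label{Cor:CV}
Let $(P_i^x)_i$, for $x\in X$, and $(Q_j^y)_j$, for $y\in Y$, be projective measurements on $\C^d$ with $\|[P_i^x,Q_j^y]\|\leqslant\eps$ for all indices. There are a finite dimensional Hilbert space containing $\C^d$ and projective measurements $(\widetilde P_i^x)_i$ and $(\widetilde Q_j^y)_j$ on it such that $[\widetilde P_i^x,\widetilde Q_j^y]=0$ and
\[
\max\big\{\|\Psi(\widetilde P_i^x)-P_i^x\|,\ \|\Psi(\widetilde Q_j^y)-Q_j^y\|\big\}\leqslant7\,\eps^{1/2}d^{1/4}(\log d)^{1/2}
\]
for all indices, where $\Psi$ is the compression to $\C^d$. On the other hand, for $\eps=2/\sqrt d$ there are such measurements, with two outcomes each, for which the right-hand side cannot be replaced by $\frac1{32}$.
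\end{cor}

\begin{proof}
Take $W$ as in \eqref{form:both} for $\mc A=\{P_i^x\}$ and $\mc B=\{Q_j^y\}$, and identify $\C^d$ with the range of $W$. Then $\widetilde P_i^x=P_i^x\otimes1\otimes1$ and $\widetilde Q_j^y=1\otimes Q_j^y\otimes1$ have the required properties. For the last assertion, apply \eqref{form:example} and Proposition \ref{Prop:Example} to the measurements $(\frac{1+a_i}2,\frac{1-a_i}2)$ and $(q_s,1-q_s)$.
\end{proof}

\begin{cor}\label{Cor:Tsirelson}
Let $(A_i^x)_i$, for $x\in X$, and $(B_j^y)_j$, for $y\in Y$, be measurements on $\C^d$ with $\|[A_i^x,B_j^y]\|\leqslant\eps$ for all indices. There is a quantum channel $\Lambda\colon\M_d\to\M_d\otimes\M_d$ such that
\[
\big|\Tr\big(\Lambda(\sigma)(A_i^x\otimes B_j^y)\big)-\Tr(\sigma A_i^xB_j^y)\big|\leqslant13\big(\eps\sqrt d\log d\big)^{1/2}
\]
for every density matrix $\sigma$ on $\C^d$ and all indices.
\end{cor}

\begin{proof}
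Let $\Lambda$ be the adjoint, with respect to $\Tr$, of the map $\Phi$ from the proof of the upper bound in Theorem \ref{Th:Main}.
\end{proof}

\begin{cor}\label{Cor:Multi}
Let $\mc B_1,\dots,\mc B_N$ be non-empty sets of self-adjoint contractions in $\M_d$. Suppose that $\|[b,b']\|\leqslant\eps$ whenever $b\in\mc B_i$, $b'\in\mc B_j$ and $i\neq j$. There are a finite dimensional Hilbert space $\K$ and an isometry $W\colon\C^d\to(\C^d)^{\otimes N}\otimes\K$ such that
\[
\|b^{(i)}W-Wb\|\leqslant13\big(N\eps\sqrt d\log d\big)^{1/2}\qquad(1\leqslant i\leqslant N,\ b\in\mc B_i),
\]
where $b^{(i)}$ denotes $b$ acting on the $i$-th copy of $\C^d$.
\end{cor}

\begin{proof}
Put $\delta=(40N\eps\sqrt d\log d)^{1/2}$. Let $W_i\colon\C^d\to\C^d\otimes(\C^d\otimes\K_i)$ be the isometry given by Theorem \ref{Th:Transfer} for $\mc B_i$ and $\delta$. Define $W$ by applying $W_1,\dots,W_N$ in this order, each time to the first tensor factor. We take the $i$-th copy of $\C^d$ to be the new one created by $W_i$, and we absorb the first factor and all the spaces $\K_i$ into $\K$.

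Let $b\in\mc B_i$. By \eqref{form:stay}, commuting $b$ past each of $W_1,\dots,W_{i-1}$ produces an error of at most $\delta/N$. By \eqref{form:move}, the isometry $W_i$ turns $b$ into $b^{(i)}$ with an error of at most $\delta$. The remaining isometries do not act on the $i$-th copy. The total error is therefore at most $2\delta$.
\end{proof}

\begin{thebibliography}{JNVWY20}

\bibitem[ABI86]{ABI86}
N.~Alon, L.~Babai, and A.~Itai.
\newblock A fast and simple randomized parallel algorithm for the maximal independent set problem.
\newblock {\em J. Algorithms}, 7:567--583, 1986.

\bibitem[AW02]{AW02}
R.~Ahlswede and A.~Winter.
\newblock Strong converse for identification via quantum channels.
\newblock {\em IEEE Trans. Inform. Theory}, 48:569--579, 2002.

\bibitem[BDKY15]{BDKY15}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
\newblock Disorder, entropy and harmonic functions.
\newblock {\em Ann. Probab.}, 43:2332--2373, 2015.

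\bibitem[CV15]{CV15}
M.~Coudron and T.~Vidick.
\newblock Interactive proofs with approximately commuting provers.
\newblock In {\em Automata, Languages, and Programming (ICALP 2015)}. Springer, 2015.
\newblock Section numbers refer to the full version, arXiv:1510.00102.

\bibitem[DP22]{DP22}
S.~Das and J.~Peterson.
\newblock Poisson boundaries of $\mathrm{II}_1$ factors.
\newblock {\em Compos. Math.}, 158:1746--1776, 2022.

\bibitem[Fri12]{Fri12}
T.~Fritz.
\newblock Tsirelson's problem and Kirchberg's conjecture.
\newblock {\em Rev. Math. Phys.}, 24:1250012, 2012.

\bibitem[Hei16]{Hei16}
T.~Heinosaari.
\newblock Simultaneous measurement of two quantum observables: compatibility, broadcasting, and in-between.
\newblock arXiv:1604.00775, 2016.

\bibitem[HM07]{HM07}
U.~Haagerup and M.~Musat.
\newblock On the best constants in noncommutative Khintchine-type inequalities.
\newblock {\em J. Funct. Anal.}, 250:588--624, 2007.

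\bibitem[Ioa26]{Ioa26}
A.~Ioana.
\newblock Failure of the local lifting property for $C^\ast(\mathbb F_2\times\mathbb F_2)$.
\newblock arXiv:2611.36797, 2026.

\bibitem[JNP$^+$11]{JNP11}
M.~Junge, M.~Navascu\'es, C.~Palazuelos, D.~P\'erez-Garc\'ia, V.~B. Scholz, and R.~F. Werner.
\newblock Connes' embedding problem and Tsirelson's problem.
\newblock {\em J. Math. Phys.}, 52:012102, 2011.

\bibitem[JNVWY20]{JNVWY20}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen.
\newblock $\mathrm{MIP}^\ast=\mathrm{RE}$.
\newblock arXiv:2001.04383, 2020.

\bibitem[KV83]{KV83}
V.~A. Kaimanovich and A.~M. Vershik.
\newblock Random walks on discrete groups: boundary and entropy.
\newblock {\em Ann. Probab.}, 11:457--490, 1983.

\bibitem[Lin97]{Lin97}
H.~Lin.
\newblock Almost commuting selfadjoint matrices and applications.
\newblock In {\em Operator algebras and their applications}, Fields Inst. Commun. 13, pages 193--233. Amer. Math. Soc., 1997.

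\bibitem[LZ88]{LZ88}
T.~J. Lyons and W.~A. Zheng.
\newblock A crossing estimate for the canonical process on a Dirichlet space and a tightness result.
\newblock {\em Ast\'erisque}, 157--158:249--271, 1988.

\bibitem[NPSS06]{NPSS06}
A.~Naor, Y.~Peres, O.~Schramm, and S.~Sheffield.
\newblock Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces.
\newblock {\em Duke Math. J.}, 134:165--197, 2006.

\bibitem[Oza13]{Oza13}
N.~Ozawa.
\newblock Tsirelson's problem and asymptotically commuting unitary matrices.
\newblock {\em J. Math. Phys.}, 54:032202, 2013.

\bibitem[Sio58]{Sio58}
M.~Sion.
\newblock On general minimax theorems.
\newblock {\em Pacific J. Math.}, 8:171--176, 1958.

\bibitem[SW08]{SW08}
V.~B. Scholz and R.~F. Werner.
\newblock Tsirelson's problem.
\newblock arXiv:0812.4305, 2008.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
\newblock User-friendly tail bounds for sums of random matrices.
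\newblock {\em Found. Comput. Math.}, 12:389--434, 2012.

\bibitem[Voi83]{Voi83}
D.~Voiculescu.
\newblock Asymptotically commuting finite rank unitary operators without commuting approximants.
\newblock {\em Acta Sci. Math. (Szeged)}, 45:429--431, 1983.

\bibitem[XRK25]{XRK25}
X.~Xu, M.-O. Renou, and I.~Klep.
\newblock Quantitative Tsirelson's theorems via approximate Schur's lemma and probabilistic Stampfli's theorems.
\newblock arXiv:2505.22309, 2025.

\end{thebibliography}
\end{document}
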